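\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bzer}{\boldsymbol{0}}

\title{The Identity Problem for Unitriangular Matrices\\ of Dimension Four: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
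We give a short, self-contained proof of Dong's theorem that the Identity Problem in the group $\UT(4,\Z)$ of $4\times 4$ unitriangular integer matrices can be solved in polynomial time.
The proof rests on one substitution of words and one linear program.
It also covers the two subset reachability problems that accompany the theorem.
\end{abstract}

\section{Introduction}

Given finitely many square matrices, the \emph{Membership Problem} asks whether a further matrix is a non-empty product of them, with repetitions allowed.
The \emph{Identity Problem} asks the same about the identity matrix.
Neither has an algorithmic solution for general integer matrices.
For the first this goes back to Markov~\cite{markov}, and for the second it was proved by Bell and Potapov~\cite{bellpotapov}, already in dimension four.

Positive results require a small dimension, as for $\operatorname{SL}(2,\Z)$~\cite{choffrut}, or some algebraic structure, as for the unitriangular groups $\UT(n,\Z)$.
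In $\UT(3,\Z)$, Ko, Niskanen and Potapov~\cite{ko} solved the Identity Problem in polynomial time, and Colcombet, Ouaknine, Semukhin and Worrell~\cite{colcombet} solved the Membership Problem.
The latter becomes undecidable for large $n$~\cite{romankov}.
Dong~\cite{dong4} gave a polynomial-time algorithm for the Identity Problem in $\UT(4,\Z)$.
The proof is a case analysis on the dimension of a cone, and one of its lemmas is established by computer algebra.

That theorem has since been generalised several times.
Dong~\cite{dong10} reached nilpotency class ten, using the Baker--Campbell--Hausdorff formula and further computer calculation.
Shafrir~\cite{shafrir} and, independently, Bodart, Ciobanu and Metcalfe~\cite{bcm} then treated all finitely generated nilpotent groups, in polynomial time for each fixed group.
Decidability extends to virtually solvable matrix groups over the algebraic numbers~\cite{bodartdong}.

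The proofs in \cite{shafrir,bcm} are the simplest we know of, and the closest to ours.
They have two parts.
The first is a \emph{saturation theorem}: a submonoid of a finitely generated nilpotent group is a finite-index subgroup as soon as its image in the abelianisation is one.
It is proved by induction on the nilpotency class.
The induction supplies inverses up to central errors, and commutators of large powers are used to outgrow these errors.
The errors are unrelated to each other, so one has to control the whole last term of the lower central series.
This takes a second induction in \cite{shafrir} and convex geometry in \cite{bcm}.
(For the Identity Problem, \cite{bcm} also offers a route through theorems of Rhemtulla and Conrad on ordered groups.)
The second part computes the abelianisation of a subgroup from a presentation of it, which Shafrir obtains from the algorithm of Macdonald, Myasnikov, Nikolaev and Vassileva~\cite{mmnv}.

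In this paper we prove Dong's theorem by a simpler argument for each part.
For the first, suppose that a product involving every generator equals a central element $w$.
Its cyclic rotations invert all the generators with \emph{the same} error $w$.
If $w$ is a product of central commutators, then for a suitable $t$ the element $w^{-t^2}$ is spelled by a word with exactly $t^2$ inverse letters.
Substituting the approximate inverses for these letters gives the identity exactly (Lemma~\ref{lem:subst}).
No asymptotic estimate, convexity or finite-index argument is needed.
For the second part, we write down a linear program directly from the input matrices, so no presentation is computed.
The only outside results we use are that Gaussian elimination and linear programming take polynomial time.

Several ingredients are not ours.
The loop that discards generators follows \cite{dong4,dong10,shafrir}.
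The statement of Proposition~\ref{prop:nilp} follows from the saturation theorem.
Playing a quadratic commutator term against a linear one is an idea common to \cite{ko,colcombet,dong4,shafrir,bcm}, and it reflects the classical distortion of the centre of a nilpotent group.
Rotating a product equal to the identity in order to invert its factors is also standard, see for instance \cite{dong10}.
Our contribution is the exact cancellation in Lemma~\ref{lem:subst}, together with the direct test of Section~\ref{sec:test}.

\section{Preliminaries}

For elements $x,y$ of a group $H$ we write $[x,y]\coloneqq xyx^{-1}y^{-1}$, so that $[x,y]^{-1}=[y,x]$.
The lower central series is given by $\gamma_1(H)=H$ and $\gamma_{j+1}(H)=[H,\gamma_j(H)]$, and $H'\coloneqq\gamma_2(H)$ is the derived subgroup.
The group is \emph{nilpotent} if some $\gamma_j(H)$ is trivial.
If $z=[x,y]$ is central, then $xy=zyx$, and moving $t$ copies of $x$ past $t$ copies of $y$ gives
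\begin{equation}\label{eq:square}
[x^t,y^t]=[x,y]^{t^2}\qquad\text{for all } t\geq 1.
\end{equation}

We keep the matrix notation of \cite{dong4}.
The elements of $\UT(4,\Z)$ are the matrices
\[
UT(a,b,c;d,e,f)\coloneqq
\begin{pmatrix}
1&a&d&f\\ 0&1&b&e\\ 0&0&1&c\\ 0&0&0&1
\end{pmatrix},
\qquad a,b,c,d,e,f\in\Z.
\]
Sending this matrix to $(a,b,c)$ defines a homomorphism $\varphi_0\colon\UT(4,\Z)\to\Z^3$.
Its kernel $\U_1$ consists of the matrices $U_1(d,e,f)\coloneqq UT(0,0,0;d,e,f)$, and $\tau\colon U_1(d,e,f)\mapsto(d,e,f)$ is an isomorphism from $\U_1$ to $\Z^3$.
Two subgroups of $\U_1$ will be needed:
\[
\U_2\coloneqq\{U_1(0,0,f)\mid f\in\Z\},\qquad
\U_{10}\coloneqq\{U_1(0,e,f)\mid e,f\in\Z\}.
\]
Matrix multiplication shows that
\begin{equation}\label{eq:comm}
[A,\,U_1(d,e,f)]=U_1(0,0,ae-cd)\qquad\text{whenever }\varphi_0(A)=(a,b,c).
\end{equation}
Thus $\U_2$ is central and $\U_{10}$ is normal.
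Moreover the second, third and fourth terms of the lower central series lie in $\U_1$, $\U_2$ and $\{I\}$, respectively.
So $\UT(4,\Z)$ is nilpotent, as are its subgroups and their quotients.

\begin{defn}
Let $N$ be a subgroup of $\UT(4,\Z)$.
An instance of \emph{$N$-Reachability} is a finite set $\mG\subseteq\UT(4,\Z)$, with entries written in binary.
The question is whether $N$ is \emph{reachable}, that is, whether some non-empty product of elements of $\mG$ lies in $N$.
The \emph{Identity Problem} is the case $N=\{I\}$.
\end{defn}

\begin{theorem}[Dong~\cite{dong4}]\label{thm:main}
The Identity Problem, $\U_2$-Reachability and $\U_{10}$-Reachability in $\UT(4,\Z)$ are decidable in polynomial time.
\end{theorem}

\begin{defn}[Words, strings and Parikh vectors]
Let $g_1,\dots,g_k$ be elements of a group, regarded as $k$ distinct letters.
A \emph{word} is a finite sequence of letters $g_i$ and \emph{inverse letters} $g_i^{-1}$, and its \emph{product} is its value in the group.
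A \emph{string} is a word without inverse letters.
The $i$-th entry of its \emph{Parikh vector} $\bl\in\Z_{\geq0}^k$ counts the occurrences of $g_i$.
The string is \emph{full} if all these entries are positive.
\end{defn}

We use two standard algorithms \cite[Chapters~3 and~13]{schrijver}.
In polynomial time, one can compute a basis of the kernel of a rational matrix, and one can decide whether a system of rational linear equations and inequalities has a rational solution.

\section{The Identity Problem, $\U_2$- and $\U_{10}$-Reachability in $\UT(4,\Z)$}

A single algorithm handles the three problems.
Throughout, $N$ is one of the normal subgroups $\{I\}$, $\U_2$, $\U_{10}$.

\subsection{Outline of the decision strategy}

Let $\mG=\{A_1,\dots,A_k\}$ be the input and let $G$ be the \emph{group} it generates.
Put $K\coloneqq G'N$.
This is a subgroup of $\U_1$, and $K/N$ is the derived subgroup of $GN/N$.
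In particular $GN/K$ is abelian, so
\[
\psi\colon\Z^k\to GN/K,\qquad \bl\mapsto A^{\bl}K,
\qquad\text{where } A^{\bl}\coloneqq A_1^{\ell_1}\cdots A_k^{\ell_k},
\]
is a homomorphism.
Call an index $i$ \emph{admissible} if $\ker\psi$ contains a vector $\bl\geq\bzer$ with $\ell_i\geq1$.

\begin{proposition}\label{prop:discard}
If $A_i$ occurs in a string whose product lies in $N$, then $i$ is admissible.
\end{proposition}

\begin{proof}
Let $\bl$ be the Parikh vector of the string.
As $GN/K$ is abelian, the product lies in the coset $\psi(\bl)$.
It also lies in $N\subseteq K$, so $\bl\in\ker\psi$.
\end{proof}

Deleting a generator with an inadmissible index therefore leaves the answer unchanged.
This suggests Algorithm~\ref{alg:main}, in which $G$, $K$ and $\psi$ always refer to the current set of generators.
Section~\ref{sec:all} justifies Step~3, and Section~\ref{sec:test} shows how to carry out Step~2.

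\begin{algorithm}[ht]
\caption{Reach$_N$(): deciding $N$-Reachability in $\UT(4,\Z)$.}
\label{alg:main}
\begin{description}
\item[Input:] Matrices $\mG=\{A_1,\dots,A_k\}\subseteq\UT(4,\Z)$.
\item[Output:] True if $N$ is reachable, False if not.
\end{description}
\begin{enumerate}[Step 1:]
\item If $\mG$ is empty, return False.
\item If some index $i$ is not admissible, return Reach$_N(\mG\setminus\{A_i\})$.
\item Return True.
\end{enumerate}
\end{algorithm}

\subsection{Every index is admissible}\label{sec:all}

The following lemma is the core of the proof.

\begin{lemma}\label{lem:subst}
Let $H$ be a group generated by $g_1,\dots,g_k$.
Suppose that some full string has product $w=[x_1,y_1]\cdots[x_r,y_r]$, where $x_s,y_s\in H$ and each $[x_s,y_s]$ is central in $H$.
Then some full string has product $1$.
\end{lemma}

\begin{proof}
We may assume $w\neq1$.
For each $i$, split the given string as $P\,g_i\,Q$ and put $R_i\coloneqq QP$.
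The product of $g_iR_i$ is a conjugate of the central element $w$, so it equals $w$.
Hence the string $R_i$ has product $g_i^{-1}w$.

Spell $x_1,y_1,\dots,x_r,y_r$ as words, and let $t\geq1$ be the sum of their lengths.
By \eqref{eq:square}, the word
\[
T\coloneqq\prod_{s=1}^{r} y_s^{\,t}\,x_s^{\,t}\,y_s^{-t}\,x_s^{-t},
\]
written out without cancellation, has product $w^{-t^2}$.
A word of length $m$ and its formal inverse together contain $m$ inverse letters, so $T$ contains exactly $t^2$ inverse letters.
Replace every inverse letter $g_i^{-1}$ in $T$ by $R_i$.
Each replacement multiplies the product by the central element $w$.
The result is therefore a string with product $w^{-t^2}w^{t^2}=1$.

Finally, $T$ contains $g_i$ as often as $g_i^{-1}$.
So the letters of the new string can be regrouped into $t^2$ blocks of the form $g_iR_i$.
Each block is full, and hence so is the new string.
\end{proof}

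\begin{example}
Take $A_1=UT(1,0,0;0,0,0)$, $A_2=UT(0,1,0;0,0,0)$ and $A_3=UT(-1,-1,0;1,0,0)$.
Then $A_1A_2A_3=U_1(1,0,0)=[A_1,A_2]$, and this matrix commutes with all three generators.
Here $t=2$ and $T=A_2^2A_1^2A_2^{-2}A_1^{-2}$.
Substituting $R_2=A_3A_1$ and $R_1=A_2A_3$ gives
\[
A_2^2\,A_1^2\,(A_3A_1)^2\,(A_2A_3)^2=I.
\]
\end{example}

\begin{proposition}\label{prop:nilp}
Let $H$ be a nilpotent group generated by $g_1,\dots,g_k$.
If some full string has its product in $H'$, then some full string has product $1$.
\end{proposition}

\begin{proof}
Suppose that a full string has its product in $\gamma_j(H)$, where $j\geq2$.
By the definition of $\gamma_j(H)$, this element is a product of commutators that lie in $\gamma_j(H)$, and these are central modulo $\gamma_{j+1}(H)$.
Lemma~\ref{lem:subst}, applied in $H/\gamma_{j+1}(H)$, gives a full string with product in $\gamma_{j+1}(H)$.
Start from $j=2$ and repeat until $\gamma_j(H)$ is trivial.
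\end{proof}

\begin{corollary}\label{cor:yes}
If $k\geq1$ and every index is admissible, then some full string has its product in $N$.
In particular, $N$ is reachable.
\end{corollary}

\begin{proof}
Adding one witnessing vector for each index gives a vector $\bl\in\ker\psi$ with all entries positive.
Then $A_1^{\ell_1}\cdots A_k^{\ell_k}$ is a full string with product in $K$.
Apply Proposition~\ref{prop:nilp} to $H=GN/N$, whose derived subgroup is $K/N$.
\end{proof}

\subsection{Testing an index for admissibility}\label{sec:test}

Since $K$ lies in $\U_1\cong\Z^3$, the test is a matter of linear algebra once we have generators for $K$.

\begin{lemma}\label{lem:gens}
The group $G'$ is generated by the matrices $[A_i,A_j]$ and $[A_h,[A_i,A_j]]$ with $1\leq h,i,j\leq k$.
\end{lemma}

\begin{proof}
Let $M\subseteq G'$ be the group they generate.
For $C=[A_i,A_j]\in\U_1$, the matrix $Z=[A_h,C]$ is central by \eqref{eq:comm}, and $A_h^{\pm1}CA_h^{\mp1}=Z^{\pm1}C\in M$.
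So $M$ is normal in $G$.
The generators of $G$ commute modulo $M$, hence $M=G'$.
\end{proof}

Let $C_1,\dots,C_q$ list these matrices, together with whichever of $U_1(0,1,0)$ and $U_1(0,0,1)$ belong to $N$.
They generate $K$, so $\tau(K)=\Z\tau(C_1)+\dots+\Z\tau(C_q)$.
Next, choose a basis $\bv_1,\dots,\bv_p$, consisting of integer vectors, of the $\Q$-vector space
\[
L\coloneqq\Big\{\bl\in\Q^k \;\Big|\; \sum_{i=1}^k\ell_i\,\varphi_0(A_i)=\bzer\Big\}.
\]
The matrices $B_j\coloneqq A^{\bv_j}$ then lie in $\U_1$.

\begin{proposition}\label{prop:LP}
An index $i$ is admissible if and only if the following system has a rational solution $(\bl,\lambda_1,\dots,\lambda_p,\mu_1,\dots,\mu_q)$:
\begin{equation}\label{eq:LP}
\bl=\sum_{j=1}^p\lambda_j\bv_j,\qquad
\sum_{j=1}^p\lambda_j\,\tau(B_j)=\sum_{m=1}^q\mu_m\,\tau(C_m),\qquad
\bl\geq\bzer,\qquad \ell_i\geq1.
\end{equation}
\end{proposition}

\begin{proof}
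For integers $\lambda_j$ we have $\psi(\sum_j\lambda_j\bv_j)=B_1^{\lambda_1}\cdots B_p^{\lambda_p}K$, and therefore
\begin{equation}\label{eq:ker}
\sum_j\lambda_j\bv_j\in\ker\psi\iff\sum_j\lambda_j\,\tau(B_j)\in\tau(K).
\end{equation}
If \eqref{eq:LP} has a rational solution, then clearing denominators gives an integer solution.
Its vector $\bl$ lies in $\ker\psi$ by \eqref{eq:ker}, so $i$ is admissible.

Conversely, let $\bl\in\ker\psi$ satisfy $\bl\geq\bzer$ and $\ell_i\geq1$.
Since $A^{\bl}\in K\subseteq\U_1$, we have $\bl\in L$.
After replacing $\bl$ by a positive integer multiple, we can write $\bl=\sum_j\lambda_j\bv_j$ with integers $\lambda_j$.
Then \eqref{eq:ker} provides the $\mu_m$.
\end{proof}

\section{Complexity analysis and concluding remarks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} is correct by Proposition~\ref{prop:discard}, Corollary~\ref{cor:yes} and induction on $k$.
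It deletes at most $k$ generators, and so performs at most $k^2$ admissibility tests, each on a subset of the original input.
By Proposition~\ref{prop:LP}, it remains to construct the system \eqref{eq:LP} in polynomial time.

There are at most $k^3+k^2+2$ matrices $C_m$.
Each is a fixed matrix or a product of at most ten matrices $A_i^{\pm1}$.
The $p\leq k$ vectors $\bv_j$ are found by Gaussian elimination and clearing denominators, so they have polynomial bit length.
Each $B_j$ is a product of $k$ powers of generators.
As $(A_i-I)^4=0$, these powers are given by
\[
A_i^{\,n}=I+n(A_i-I)+\binom n2(A_i-I)^2+\binom n3(A_i-I)^3\qquad\text{for all } n\in\Z,
\]
which can be evaluated in polynomial time with $n$ in binary.
The maximal bit length of an entry in a product of $k$ integer $4\times4$ matrices exceeds the sum of those of the factors by at most $2k$.
So the $B_j$ are also computed in polynomial time.
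\end{proof}

For $N=\{I\}$, the same test decides whether a non-empty set $\mG$ generates a group as a semigroup: this happens exactly when every index is admissible.
One direction is Proposition~\ref{prop:discard}.
For the other, rotate the full string of Corollary~\ref{cor:yes} to obtain an inverse for each generator.

The restriction to dimension four matters only for testing admissibility, where we used that $\U_1$ is abelian and that the commutators \eqref{eq:comm} are central.
Proposition~\ref{prop:nilp} holds in every finitely generated nilpotent group.
It can therefore also take the place of the saturation theorem in the correctness proof of Shafrir's general algorithm~\cite{shafrir}.

\end{document}
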